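\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\statementname}{}
\newtheorem*{statementinner}{\statementname}
\newenvironment{statement}[1]{\renewcommand{\statementname}{#1}\begin{statementinner}}{\end{statementinner}}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Double recurrence and rational weak mixing]{On double recurrence and rational weak mixing of geodesic flows on Abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 37D40, 53D25}
\keywords{Infinite ergodic theory, multiple recurrence, rational weak mixing, geodesic flow, horocycle flow, Abelian cover}

\begin{abstract}
We give a short proof of the theorem of Aaronson and Nakada on rational weak mixing and $2$-recurrence of geodesic flows on Abelian covers of compact hyperbolic surfaces. It uses neither symbolic dynamics nor a local limit theorem.
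\end{abstract}

\maketitle

\section*{\S1. Introduction: multiple recurrence and mixing}

Let $(X,\mathcal B,m,T)$ be an invertible, measure preserving transformation of a $\sigma$-finite space and let $d\ge1$. Following \cite{AN00,AN17}, we say that $T$ is
\begin{itemize}
\item \emph{$d$-recurrent} if every $d$-wandering set is null, where $W$ is \emph{$d$-wandering} if $m(W\cap T^{-k}W\cap\dots\cap T^{-dk}W)=0$ for all $k\ge1$;
\item \emph{$d$-dissipative} if $X$ is, mod $m$, a countable union of $d$-wandering sets;
\item \emph{$d$-rationally weakly mixing} if it is conservative and ergodic, and there are numbers $u_d(k)>0$ with $a_d(n):=\sum_{k=1}^nu_d(k)\to\infty$ such that
\begin{equation}\tag{RWM}
\sum_{k=1}^n\Big|m\Big(\bigcap_{j=0}^dT^{-jk}B_j\Big)-u_d(k)\prod_{j=0}^dm(B_j)\Big|=o(a_d(n))
\end{equation}
for all $B_0,\dots,B_d$ in some dense, $T$-invariant, hereditary ring of sets of finite measure.
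\end{itemize}

Since the ring is invariant, the times $jk$ in (RWM) may be shifted by fixed integers $r_j$. Removing the absolute values then gives \emph{$d$-rational ergodicity}. The case $d=1$ of (RWM) is the \emph{rational weak mixing} of \cite{A13}.

Aaronson and Nakada \cite[Theorem 5.1]{AN17} proved that the geodesic flow transformations of a $\Z^\kappa$-cover of a compact hyperbolic surface are rationally weakly mixing for $\kappa=1,2$, and that they are $2$-recurrent for $\kappa=1$ but $2$-dissipative for $\kappa=2$. Their proof uses the Bowen--Rees coding, aperiodicity of the resulting cocycle, a local limit theorem for transfer operators and pointwise dual ergodicity.

Later work gives finer information. Aaronson and Terhesiu \cite{AT} obtained $2$-rational weak mixing for $\kappa=1$ from local limit theorems for semiflows. Asymptotics of correlations were found by Oh and Pan \cite{OP} and by Dolgopyat, N\'andori and P\`ene \cite{DNP} using symbolic dynamics, and by Ceki\'c, Lefeuvre and Mu\~noz-Thon \cite{CLM} using semiclassical analysis. Flaminio and Ravotti \cite{FR} treat the horocycle flow by representation theory and note that their method adapts to the geodesic flow.

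\subsection*{Description of results}

We reprove the Aaronson--Nakada theorem (Theorem 5.1 below) without computing the asymptotics of any correlation. The order of magnitude of the returns to a large ball is enough. It shows that a limit of averages of correlations, \emph{taken with arbitrary signs}, has a density in each variable. These densities are invariant under horocycle or geodesic flows, and so are constant. A suitable choice of signs then gives (RWM). The cases $d=1$ and $d=2$ are handled together, so $2$-rational weak mixing for $\kappa=1$ comes at no extra cost.

In \S2 we prove a second moment inequality, in \S3 the ergodicity of the horocycle flows, and in \S4 the return estimates. The theorem is proved in \S5. The only dynamical theorem quoted is Hopf's dichotomy. The analytic tools are Poincar\'e's inequality on a disk, the eigenfunction expansion on a compact surface and the mean value formula for eigenfunctions.

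\subsection*{Notation}

We write $a\ll b$ if $a\le Cb$, and $a\asymp b$ if $a\ll b\ll a$. Constants may depend on the surface and on data fixed beforehand, such as a radius, but not on the times which vary. We put $m(f):=\int f\,dm$ and
\[
C_k(f_0,\dots,f_d):=\int_X\prod_{j=0}^df_j\circ T^{jk}\,dm .
\]

\section*{\S2. A second moment inequality}

The following is a form of \cite[Lemma 2.3]{AN17}, the estimate behind the theorem on ``nice'' transformations there; it goes back to \cite[Lemma 1.5]{AN00}. The idea of grouping gaps into linearly independent pairs comes from those papers. An explicit pairing makes their Farey sequences and doubling condition unnecessary.

\begin{statement}{Lemma 2.1}
Suppose that $m(\Om)<\infty$ and that $w(k)>0$ $(k\ge0)$ satisfy
\begin{equation}\tag{2.1}
m\Big(\bigcap_{i=0}^{2d}T^{-t_i}\Om\Big)\ll\prod_{i=1}^{2d}w(t_i-t_{i-1})
\end{equation}
for all integers $t_0\le\dots\le t_{2d}$. Put $b_d(n):=\sum_{k=0}^nw(k)^d$. Then, for $0\le\nu\le d$ and uniformly in bounded functions $f_0,\dots,f_d$ vanishing off $\Om$,
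\[
\sum_{k=1}^n|C_k(f_0,\dots,f_d)|\ll b_d(n)\,\|f_\nu\|_2\prod_{j\ne\nu}\|f_j\|_\infty .
\]
\end{statement}

\begin{proof}
Let $J:=\{-\nu,\dots,d-\nu\}\setminus\{0\}$, a set with $d$ elements, and let
\[
\psi_n:=1_\Om\sum_{k=1}^n\prod_{j\in J}1_\Om\circ T^{jk}.
\]
The sum to be estimated is at most $m(|f_\nu|\psi_n)\prod_{j\ne\nu}\|f_j\|_\infty$, so it suffices to show that $m(\psi_n^2)\ll b_d(n)^2$.

Now $m(\psi_n^2)$ is the sum, over $1\le k,\ell\le n$, of the measures of the sets of points visiting $\Om$ at all the times $0,jk,j\ell$ $(j\in J)$. Order these $2d+1$ times, breaking ties by replacing $\ell$ with a nearby irrational $\ell'$. Let $p_j$ be the distance from $jk$ to its neighbor on the side of $0$, and let $q_j$ be the corresponding distance for $j\ell$. These are the $2d$ gaps in (2.1), and they lie in $\{0,\dots,n\}$. Thus
\[
m(\psi_n^2)\ll\sum_{k,\ell}\prod_{j\in J}w(p_j)w(q_j)\le\sum_{j\in J}\sum_{k,\ell}w(p_j)^dw(q_j)^d .
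\]
Fix $j$. We have
\[
p_j=\alpha k-\beta\ell,\qquad q_j=\alpha'\ell-\beta'k,
\]
with coefficients in $\{0,\dots,d\}$ which depend on the ordering. Both forms are strictly positive at $(k,\ell')$, whence $\alpha\alpha'>\beta\beta'$. So $(p_j,q_j)$ and the four coefficients determine $(k,\ell)$. The inner sum is therefore at most $(d+1)^4b_d(n)^2$.
\end{proof}

\section*{\S3. Geodesic and horocycle flows}

\subsection*{Definitions}

Let $\Hyp$ be the hyperbolic disk, with center $o$, distance $\rho$ and closed balls $B(z,R)$. Identify $G=\mathrm{PSL}_2(\R)$ with its group of orientation preserving isometries, and also with its unit tangent bundle.

A surface $V=\Ga_0\backslash\Hyp$, $\Ga_0<G$, has unit tangent bundle $X=\Ga_0\backslash G$. The Liouville measure $m$ (area times normalized angle) is invariant under right translations. Set
\[
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
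h_v=\begin{pmatrix}1&v\\0&1\end{pmatrix},\qquad
\bar h_r=\begin{pmatrix}1&0\\r&1\end{pmatrix}.
\]
The \emph{geodesic flow} is $\vp_tx=xg_t$. The \emph{horocycle flows} are the right actions of $N=\{h_v\}$ and $\bar N=\{\bar h_r\}$. We have
\begin{equation}\tag{3.1}
h_vg_t=g_th_{ve^{-t}},\qquad \bar h_rg_{-t}=g_{-t}\bar h_{re^{-t}} .
\end{equation}

\subsection*{Basics}

\emph{Hopf's dichotomy} \cite{Hopf} says that, on a complete hyperbolic surface, one of the following holds:
\begin{itemize}
\item a.e.\ orbit of $\vp$ eventually stays outside any given bounded set;
\item $\vp$ is ergodic, and for a.e.\ $x$ there are $t_i\to\infty$ with $\vp_{t_i}x\to x$.
\end{itemize}
In the second case $\vp$ is called \emph{conservative}.

The next proposition is known; see \cite{BL} for Abelian covers and \cite{Kai,Rob} for more general results. We include a direct proof. It uses the device, familiar from rigidity theory \cite{Sul}, of magnifying a function at a Lebesgue point along a recurrent geodesic.

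\begin{statement}{Proposition 3.1}
If $\vp$ is conservative, then both horocycle flows are ergodic.
\end{statement}

\begin{proof}
As $N$ and $\bar N$ are conjugate, it suffices to treat $N$. Let $F$ be a bounded, measurable function on $G$ which is left $\Ga_0$-invariant and right $N$-invariant. The products $y=\bar h_rg_sh_v$ give coordinates on an open subset of $G$ of full measure. For $x\in G$, define
\[
F_{x,t}(y):=F(xg_tyg_{-t})=F(x\bar h_{re^{-t}}g_s),\qquad Q_x(y):=F(xg_s).
\]
By the theorems of Lebesgue and Fubini, for a.e.\ $x$ the point $0$ is a Lebesgue point of $r\mapsto F(x\bar h_rg_s)$ for a.e.\ $s$. For such $x$, bounded convergence gives $F_{x,t}\to Q_x$ in $L^1_{\rm loc}(G)$ as $t\to\infty$.

By recurrence, for a.e.\ $x$ there are $t_i\to\infty$ and $\ga_i\in\Ga_0$ with $x_i:=\ga_ixg_{t_i}\to x$. Fix $\ga\in\Ga_0\setminus\{1\}$. The function $F_{x,t_i}(y)=F(x_iyg_{-t_i})$ is invariant under left translation by $x_i^{-1}\ga x_i$. Translation is jointly continuous on $L^1_{\rm loc}(G)$, so $Q_x$ is left invariant under $\delta:=x^{-1}\ga x$. By its definition, $Q_x$ is also left invariant under $\bar N$.

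Since $\ga$ fixes at most two points of $\partial\Hyp$, for a.e.\ $x$ the element $\delta$ moves the point fixed by $\bar N$. The pair $(\bar N,\delta\bar N\delta^{-1})$ is then conjugate to $(\bar N,N)$, and so generates $G$. Hence $Q_x$ is essentially constant.

We have shown that $s\mapsto F(xg_s)$ is essentially constant for a.e.\ $x$. Thus $F$ is $\vp$-invariant mod $m$, and it is constant because $\vp$ is ergodic.
\end{proof}

\section*{\S4. Abelian covers of compact surfaces}

Let $M=\Ga\backslash\Hyp$ be a compact hyperbolic surface with $\Ga<G$. A \emph{$\Z^\kappa$-cover} of $M$ is a surface $V=\Ga_0\backslash\Hyp$, where $\Ga_0$ is the kernel of a surjective homomorphism $\Theta:\Ga\to\Z^\kappa$. Let $\Om_R\subset X$ be the image of the set of unit vectors based in $B(o,R)$. Every bounded set lies in some $\Om_R$. From now on,
\[
w(t):=(1+t)^{-\kappa/2}\qquad(t\ge0).
\]

\subsection*{Single returns}

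We decompose over the characters of $\Z^\kappa$, as in \cite{PS,FR}. Only orders of magnitude are wanted, so no perturbation theory is needed.

\begin{statement}{Lemma 4.1}
For all large $R$, \ $m(\Om_R\cap\vp_{-t}\Om_R)\asymp w(t)$ for $t\ge0$.
\end{statement}

\begin{proof}
Let $A_t$ denote averaging over circles of radius $t$ in $\Hyp$. For $0\le f\in C_c^\infty(V)$, viewed also as a function on $X$ and on $\Hyp$, put
\[
I_f(t):=\int_Xf\cdot f\circ\vp_t\,dm=\langle A_tf,f\rangle_{L^2(V)} .
\]
It suffices to show that $I_f(t)\ll w(t)$ for every such $f$, and that $I_f(t)\gg w(t)$ for one $f$ and all large $t$. The remaining $t$ are covered by enlarging $R$, because $\Om_1\subset\Om_R\cap\vp_{-t}\Om_R$ for $t\le R-1$.

For $\theta\in[-\pi,\pi]^\kappa$, let $\mathcal H_\theta$ be the Hilbert space of functions $\psi$ on $\Hyp$ with $\psi\circ\ga=e^{i\theta\cdot\Theta(\ga)}\psi$ for $\ga\in\Ga$. Its norm is that of $L^2(D)$, where $D$ is a compact fundamental polygon for $\Ga$. The locally finite sum
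\[
f_\theta:=\sum_{\ga\in\Ga/\Ga_0}e^{-i\theta\cdot\Theta(\ga)}f\circ\ga
\]
belongs to $\mathcal H_\theta$, with $\|f_\theta\|\ll1$. By Parseval's identity,
\begin{equation}\tag{4.1}
I_f(t)=(2\pi)^{-\kappa}\int\langle A_tf_\theta,f_\theta\rangle\,d\theta .
\end{equation}

\smallskip\noindent\emph{Comparison with the heat semigroup.}
Since $M$ is compact, $\mathcal H_\theta$ has an orthonormal basis of smooth eigenfunctions of the nonnegative Laplacian $\Delta$. Write an eigenvalue as $\lambda=s(1-s)$, with $s\in[0,\frac12]$ or $\operatorname{Re}s=\frac12$. By the mean value formula \cite{Hel}, $A_t$ multiplies the eigenfunction by the real number
\[
\Phi_\lambda(t)=\frac1{2\pi}\int_{-\pi}^{\pi}P^s\,d\alpha,\qquad
P:=\big(e^t\cos^2\tfrac\alpha2+e^{-t}\sin^2\tfrac\alpha2\big)^{-1}.
\]
Here $P$ is the Poisson kernel. It has mean $1$, and $e^{-t}\le P\le e^{-t}\cos^{-2}\frac\alpha2$.

If $0\le s\le\frac14$, these bounds give $e^{-st}\le\Phi_\lambda(t)\le Ce^{-st}$; also $\lambda\le s\le2\lambda$. Otherwise $\lambda>\frac3{16}$ and $\frac14<\operatorname{Re}s\le\frac12$, and H\"older's inequality between the exponents $\frac14$ and $1$ gives $|\Phi_\lambda(t)|\le Ce^{-t/6}$. So, with an absolute constant $C$,
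\begin{equation}\tag{4.2}
e^{-2\lambda t}-Ce^{-t/6}\le\Phi_\lambda(t)\le Ce^{-\lambda t}+Ce^{-t/6}\qquad(\lambda,t\ge0).
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Choose $\ga_1,\dots,\ga_\kappa\in\Ga$ which $\Theta$ maps to the standard basis, and a ball $B$ containing $D$ and all the $\ga_jD$. If $\psi\in\mathcal H_\theta$ is smooth and has mean $\psi_B$ on $B$, then Poincar\'e's inequality gives
\[
|e^{i\theta_j}-1|\,\|\psi\|=\|\psi\circ\ga_j-\psi\|\le2\|\psi-\psi_B\|_{L^2(B)}\ll\|\nabla\psi\|_{L^2(B)}\ll\|\nabla\psi\| .
\]
Hence all eigenvalues on $\mathcal H_\theta$ are at least $c|\theta|^2$, for some $c>0$. By (4.1) and (4.2),
\[
I_f(t)\ll\int e^{-c|\theta|^2t}\,d\theta+e^{-t/6}\ll w(t).
\]

\smallskip\noindent\emph{Lower bound.}
Choose $f$ whose translates under $\Ga/\Ga_0$ form a partition of unity. Then $f_\theta=1+O(|\theta|)$ in $C^1(D)$. For small $\theta$, Jensen's inequality gives
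\[
\langle e^{-2t\Delta}f_\theta,f_\theta\rangle\ge\|f_\theta\|^2\exp\Big(-2t\frac{\|\nabla f_\theta\|^2}{\|f_\theta\|^2}\Big)\gg e^{-C'|\theta|^2t}.
\]
The left side is nonnegative for every $\theta$. So (4.1) and (4.2) give $I_f(t)\ge c'w(t)-O(e^{-t/6})$ with $c'>0$.
\end{proof}

\subsection*{Multiple returns}

The counting argument in part (i) below is that of \cite{AS} and \cite[\S5]{AN17}.

\begin{statement}{Lemma 4.2}
{\rm(i)} For each $R>0$ and $p\ge1$,
\[
m\Big(\bigcap_{i=0}^p\vp_{-t_i}\Om_R\Big)\ll\prod_{i=1}^pw(t_i-t_{i-1})\qquad(t_0\le\dots\le t_p).
\]
{\rm(ii)} For all large $R$, \ $m(\vp_t\Om_R\cap\Om_R\cap\vp_{-t}\Om_R)\gg w(t)^2$ for $t\ge0$.
\end{statement}

\begin{proof}[Proof of {\rm(i)}]
Let $S(t):=\{\ga\in\Ga_0:\ |\rho(o,\ga o)-t|\le2R\}$. Suppose that $t\ge1$ and $z\in B(o,1)$. The circle of radius $t$ about $z$ has length $2\pi\sinh t$, and it has an arc of length $1$ in each ball $B(\ga o,2R+2)$, $\ga\in S(t)$. These balls have bounded overlap. Integrating in $z$ and using Lemma 4.1, we get
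\[
e^{-t}\,\#S(t)\ll m(\Om_1\cap\vp_{-t}\Om_{2R+2})\ll w(t).
\]
So $\#S(t)\ll e^tw(t)$, and this holds trivially for $0\le t\le1$ as well.

We may take $t_0=0$. A vector in $\bigcap_i\vp_{-t_i}\Om_R$ has a lift based in $B(o,R)$. At the times $t_i$, the geodesic of this lift lies in balls $B(\ga_1\cdots\ga_io,R)$ with $\ga_i\in S(t_i-t_{i-1})$. A ball of radius $R$ contains a proportion $O(e^{-t_p})$ of any circle of radius $t_p$. Hence each choice of $(\ga_1,\dots,\ga_p)$ accounts for measure $O(e^{-t_p})$, and the total is
\[
\ll e^{-t_p}\prod_{i=1}^p\#S(t_i-t_{i-1})\ll\prod_{i=1}^pw(t_i-t_{i-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use two standard facts. The distance between two unit speed rays with the same endpoint is nonincreasing in time. In terms of the endpoints $\xi,\eta\in\partial\Hyp$ of a geodesic and arclength $s$ along it, Liouville measure is a multiple of $|\xi-\eta|^{-2}d\xi\,d\eta\,ds$.

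Fix $R_0$ for which Lemma 4.1 holds. Let $E$ be the set of $\xi\in\partial\Hyp$ such that the ray from $o$ to $\xi$ is, at time $t$, within $2R_0$ of $\Ga_0o$. By the first fact, each vector in $\Om_{R_0}\cap\vp_{-t}\Om_{R_0}$ has a lift which is based in $B(o,R_0)$ and points to $E$. Visual measures from points of this ball are uniformly comparable to Lebesgue measure, so $|E|\gg w(t)$.

The group $\Ga_0$ is nontrivial and normal in $\Ga$. Its common fixed points in $\partial\Hyp$ thus form a finite $\Ga$-invariant set, which is empty since $\Ga$ is cocompact. By compactness, $\partial\Hyp$ is covered by finitely many closed arcs $I$, each having some $\ga_I\in\Ga_0$ with $I\cap\ga_II=\emptyset$. Choose $r$ so that, for each $I$, the ball $B(o,r)$ contains $\ga_Io$ and meets every geodesic from $I$ to $\ga_II$. These choices do not depend on $t$.

For one of the arcs, $E':=E\cap I$ satisfies $|\ga_IE'|\asymp|E'|\gg w(t)$. Consider the vectors based in $B(o,r+1)$ whose geodesics run from $E'$ to $\ga_IE'$. By the second fact, they form a set of measure $\gg w(t)^2$. Compare the backward ray of such a vector with the asymptotic ray from $o$, and its forward ray with the asymptotic ray from $\ga_Io$. By the first fact, its geodesic is within $R:=2R_0+2r+1$ of $\Ga_0o$ at both times $\pm t$. So these vectors project, with bounded multiplicity, into $\vp_t\Om_R\cap\Om_R\cap\vp_{-t}\Om_R$.
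\end{proof}

\section*{\S5. Mixing and recurrence on Abelian covers}

\begin{statement}{Theorem 5.1}
Let $V$ be a $\Z^\kappa$-cover of a compact hyperbolic surface, let $\tau>0$ and let $T=\vp_\tau$ be the time $\tau$ map of the geodesic flow of $V$.
\begin{itemize}
\item If $\kappa=1$ or $2$, then $T$ is rationally weakly mixing.
\item If $\kappa=1$, then $T$ is $2$-recurrent, and indeed $2$-rationally weakly mixing.
\item If $\kappa=2$, then $T$ is $2$-dissipative.
\end{itemize}
Whenever $d\kappa\le2$, {\rm(RWM)} holds on the ring of all bounded measurable sets, with $u_d(k)\asymp k^{-d\kappa/2}$.
\end{statement}

We may assume that $\Ga<G$, as in \S4. Otherwise replace $\Ga$ by $\Ga\cap G$, whose image under $\Theta$ is again isomorphic to $\Z^\kappa$. This replaces $V$ by a cover of degree at most $2$. The relations (RWM) and (5.2) below, from which all the assertions are deduced, then descend to $V$ by lifting bounded sets.

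Since $w(\tau k)\asymp w(k)$, Lemma 4.2(i) shows that Lemma 2.1 applies to every bounded set. Fix $\Om=\Om_R$ with $R$ large. By Lemmas 4.1 and 4.2,
\[
u_d(k):=\frac{C_k(1_\Om,\dots,1_\Om)}{m(\Om)^{d+1}}\asymp w(k)^d\qquad(d=1,2).
\]

\begin{proof}[Proof of rational weak mixing]
Let $d\kappa\le2$, so that $a_d(n)\asymp b_d(n)\to\infty$. Note that $b_1(n)\to\infty$ too.

\smallskip\noindent\emph{Step 1: the flow is conservative.}
This is a theorem of Rees \cite{Rees}, and it follows quickly from the above. Let $Z_L:=\Om\cap\bigcup_{k>L}T^{-k}\Om$. By Lemma 2.1 with $d=1$ and $f_0=1_{Z_L}$,
\[
b_1(n)\ll\sum_{k=1}^nm(\Om\cap T^{-k}\Om)\le Lm(\Om)+Cb_1(n)\sqrt{m(Z_L)} .
\]
Letting $n\to\infty$ shows that $\inf_Lm(Z_L)>0$. This excludes the first case of Hopf's dichotomy. So $\vp$ is ergodic and, by Proposition 3.1, so are both horocycle flows.

\smallskip\noindent\emph{Step 2: signed averages have product limits.}
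Fix any numbers $\epsilon_k\in[-1,1]$ and a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For real, bounded, measurable functions of bounded support, define the multilinear form
\[
\Lambda(f_0,\dots,f_d):=\lim_{n\to\mathcal U}\frac1{a_d(n)}\sum_{k=1}^n\epsilon_kC_k(f_0,\dots,f_d).
\]
We claim that, for some constant $c$,
\begin{equation}\tag{5.1}
\Lambda(f_0,\dots,f_d)=c\prod_{j=0}^dm(f_j).
\end{equation}

By Lemma 2.1, $|\Lambda|\ll\|f_\nu\|_2\prod_{j\ne\nu}\|f_j\|_\infty$ for functions supported in a given bounded set. So when the other arguments are fixed, $\Lambda=m(f_\nu F_\nu)$ for some density $F_\nu\in L^2_{\rm loc}(X)$.

Write $f^v(x):=f(xh_v)$. A change of variable and (3.1) give
\[
C_k(f_0^{-v},f_1,\dots,f_d)=C_k\big(f_0,f_1^{ve^{-k\tau}},\dots,f_d^{ve^{-dk\tau}}\big).
\]
Suppose that $f_1,\dots,f_d$ are continuous. Their translates on the right converge to them uniformly as $k\to\infty$, with supports in a fixed bounded set. By Lemma 4.2(i), the right side is then $C_k(f_0,\dots,f_d)+o(w(k)^d)$. As $b_d(n)\to\infty$, it follows that
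\[
\Lambda(f_0^{-v},f_1,\dots,f_d)=\Lambda(f_0,f_1,\dots,f_d).
\]
This extends to measurable $f_1,\dots,f_d$, by $L^2$ approximation with uniformly bounded continuous functions supported in a fixed bounded set. Thus $F_0$ is $N$-invariant, hence constant.

We also have $C_k=\int\prod_jf_j\circ T^{-(d-j)k}dm$. The same argument, using the second relation in (3.1), shows that $F_d$ is $\bar N$-invariant, hence constant.

So $\Lambda$ depends on $f_0$ and $f_d$ only through their integrals. For $d=1$, this is (5.1). For $d=2$, it gives
\[
\Lambda(f_0,f_1\circ\vp_s,f_2)=\Lambda(f_0\circ\vp_{-s},f_1,f_2\circ\vp_{-s})=\Lambda(f_0,f_1,f_2)\qquad(s\in\R).
\]
Thus $F_1$ is $\vp$-invariant, hence constant, and (5.1) follows.

\smallskip\noindent\emph{Step 3: the choice of signs.}
Given bounded measurable sets $B_0,\dots,B_d$, put
\[
e_k:=C_k(1_{B_0},\dots,1_{B_d})-u_d(k)\prod_{j=0}^dm(B_j),\qquad\epsilon_k:=\operatorname{sign}e_k .
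\]
By the definition of $u_d$ and (5.1),
\[
\lim_{n\to\mathcal U}\frac1{a_d(n)}\sum_{k=1}^n|e_k|
=\Lambda(1_{B_0},\dots,1_{B_d})-\frac{\Lambda(1_\Om,\dots,1_\Om)}{m(\Om)^{d+1}}\prod_{j=0}^dm(B_j)=0 .
\]
Since $\mathcal U$ was arbitrary, the ordinary limit is $0$. This is (RWM).

The bounded measurable sets form a dense, $T$-invariant, hereditary ring. Finally, (RWM) with $d=1$ gives $\sum_km(A\cap T^{-k}B)=\infty$ for any $A,B$ of positive measure, so $T$ is conservative and ergodic.
\end{proof}

\begin{proof}[Proof of $2$-recurrence and $2$-dissipation]
Let $\kappa=1$. Any set of positive measure has a bounded subset $A$ of positive measure. By (RWM) with $d=2$, we have $\sum_km(A\cap T^{-k}A\cap T^{-2k}A)=\infty$. So $T$ is $2$-recurrent.

Let $\kappa=2$ and let $A$ be bounded and measurable. By Lemma 4.2(i),
\begin{equation}\tag{5.2}
\sum_{k\ge1}m(A\cap T^{-k}A\cap T^{-2k}A)\ll\sum_{k\ge1}k^{-2}<\infty .
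\end{equation}
By the Borel--Cantelli lemma, the sets
\[
A_L:=A\setminus\bigcup_{k>L}(T^{-k}A\cap T^{-2k}A)\qquad(L\ge1)
\]
cover $A$ mod $m$. There are only countably many closed geodesics, so a.e.\ point is nonperiodic. For each $L$, the nonperiodic points are covered by countably many open sets $U$ with $U\cap T^{-k}U=\emptyset$ for $1\le k\le L$. Each $A_L\cap U$ is $2$-wandering. As $X$ is a countable union of bounded sets, $T$ is $2$-dissipative.
\end{proof}

\subsection*{Remark on higher dimensions}

It is noted in \cite{AN17} that the theorem extends to covers of compact hyperbolic manifolds of dimension $q+1$. The argument above needs the following changes.

In \S4, circles and arcs become spheres and caps. One has $\lambda=s(q-s)$, the function $P^q$ has mean $1$, and splitting at $s=q/4$ gives (4.2) with $\lambda/q$ in the exponents. The factors $e^{\pm t}$ in the counting become $e^{\pm qt}$, and $|\xi-\eta|^{-2}$ becomes $|\xi-\eta|^{-2q}$.

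In \S3, take $G=\mathrm{SO}(q+1,1)^\circ$ and let $N,\bar N$ be its horospherical subgroups. Then $X=\Ga_0\backslash G/K$, where $K=\mathrm{SO}(q)$ commutes with $g_t$. The proof of Proposition 3.1 shows that right $KN$-invariant functions on $\Ga_0\backslash G$ are constant. In \S5, define $\Lambda$ for functions on $\Ga_0\backslash G$. The density $F_\nu$ is $K$-invariant when the other arguments are, so (5.1) follows as before for functions on $X$.

\subsection*{Attribution}
The horocycle invariance of limits of correlations, used in Step~2 of \S5, is a standard way to prove mixing in finite measure. See S.~Mozes, Mixing of all orders of Lie groups actions, {\em Invent. Math.}, 107:235--241, 1992, and M.~Babillot, On the mixing property for hyperbolic systems, {\em Israel J. Math.}, 129:61--76, 2002.

\end{document}
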